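\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\space}{\hfill$\blacksquare$\par\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\bm{k}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ent}{\mathbf{H}}

\title{Extremal graphs and the order of magnitude\\ in the Erd\H{o}s--Rothschild problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $\bk=(k_1,\dots,k_s)$ with $s\ge2$ and every $k_c\ge3$. The Erd\H{o}s--Rothschild problem asks for the largest number $F(n;\bk)$ of ways in which the edges of an $n$-vertex graph can be coloured with $1,\dots,s$ so that no colour $c$ contains a clique of order $k_c$. Pikhurko, Staden and Yilma showed that some extremal graph is complete multipartite, and that $F(n;\bk)=2^{Qn^2/2+o(n^2)}$, where $Q$ is the value of a finite optimisation problem.

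We prove their conjecture that, for all $\bk$ and all $n$, \emph{every} extremal graph is complete multipartite. We also determine $F(n;\bk)$ up to a constant factor for every $\bk$: it is $\Theta(2^{Qn^2/2+Ln})$, where $L$ is the value of a second finite optimisation problem. Finally, we count the colourings of an arbitrary complete multipartite graph up to a factor $2^{O(n)}$ and deduce a quantitative stability theorem.
\end{abstract}

\section{Introduction and results}

Throughout, $s\ge2$ and $\bk=(k_1,\dots,k_s)$ is a fixed sequence of integers $k_c\ge3$. A \emph{colouring} of a graph $G$ is any map $\sigma:E(G)\to[s]:=\{1,\dots,s\}$. It is \emph{valid} if $\sigma^{-1}(c)$ is $K_{k_c}$-free for each $c\in[s]$. Let $F(G;\bk)$ count the valid colourings of $G$, and let $F(n;\bk)$ be its largest value on graphs of order $n$. The graphs attaining this value are \emph{$\bk$-extremal}. We study their structure and the growth of $F(n;\bk)$.

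\subsection{Previous work}

Erd\H{o}s and Rothschild~\cite{ER} raised the problem in 1974 for $k_1=\dots=k_s=k$. The Tur\'an graph $T_{k-1}(n)$, with $t_{k-1}(n)$ edges, gives the lower bound $s^{t_{k-1}(n)}$. Yuster~\cite{yuster} showed that this is sharp for $\bk=(3,3)$ and $n\ge6$. Alon, Balogh, Keevash and Sudakov~\cite{abks} showed that, for large $n$, it is sharp when $s\le3$ and far from sharp when $s\ge4$. For large $n$, the extremal graphs are also known when $s=4$ and $k\in\{3,4\}$~\cite{PY}, and when $k=3$ and $s\in\{6,7\}$~\cite{botler,PSexact}.

Arbitrary sequences $\bk$ were treated by Pikhurko, Staden and Yilma~\cite{PSY}. To state their results, define a \emph{pattern} on a finite set $A$ to be a map $\phi:\binom A2\to2^{[s]}$. We call $\phi(ab)$ the \emph{list} of $ab$, and put $\phi(aa):=\emptyset$. The pattern is \emph{valid} if $\phi^{-1}(c):=\{ab:c\in\phi(ab)\}$ is $K_{k_c}$-free for each $c$. Let $\Phi_1(r;\bk)$ be the set of valid patterns on $[r]$ in which all pairs have non-empty lists. For $\bx\in\mathbb R^A$ put
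\[
q(\phi,\bx):=2\sum_{ab\in\binom A2}x_ax_b\log|\phi(ab)|,
\]
where logarithms are to base $2$ and $\log0:=0$. Let $Q=Q(\bk)$ be the maximum of $q(\phi,\ba)$ over valid patterns $\phi$ and probability vectors $\ba$, and call a maximising pair \emph{optimal}. By shifting weight between vertices with an empty list, as in~\cite[Lemma~6]{PSY}, one may restrict to $\phi\in\Phi_1(r;\bk)$. Then $r$ is smaller than the Ramsey number $R(\bk)$, so this is a finite problem.

\begin{theorem}[Pikhurko, Staden and Yilma~\cite{PSY}]\label{th:old}
For every $n$, some $\bk$-extremal graph of order $n$ is complete multipartite. Moreover, $F(n;\bk)=2^{Qn^2/2+o(n^2)}$.
\end{theorem}

They conjectured that all extremal graphs are complete multipartite~\cite[Conjecture~16]{PSY}. Pikhurko and Staden~\cite{PSstab} later proved a stability theorem for sequences with the \emph{extension property}, which says roughly that a new vertex can be attached optimally to an optimal solution only by copying an old one. In~\cite{PSexact} they confirmed the conjecture for large $n$, and obtained much sharper estimates of $F(n;\bk)$, when $\bk$ has a strong form of this property and when $\bk=(k+1,k)$. The extension property can fail, for example for $(3,3,3,3,3)$.

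When the forbidden coloured cliques are not monochromatic, the analogue of the conjecture was proved by Benevides, Hoppen and Sampaio~\cite{BHS} apart from two exceptions, which have been settled for large $n$; see Gupta, Pehova, Powierski and Staden~\cite{GPPS}. The latter paper records the monochromatic case as open.

\subsection{New results}

We begin with the conjecture, which holds with no further assumption on $\bk$ or $n$.

\begin{theorem}\label{th:all}
For every $n\in\mathbb N$, every $\bk$-extremal graph of order $n$ is complete multipartite.
\end{theorem}

Next, we replace the factor $2^{o(n^2)}$ in Theorem~\ref{th:old} by an explicit term and a constant. A valid pattern $\phi$ on $A$ is \emph{partite} if $A$ splits into \emph{parts} so that $\phi(ab)=\emptyset$ exactly when $a$ and $b$ lie in the same part. Write $P(a)$ for the part containing $a$. Distinct vertices $a,a'$ are \emph{twins} if $\phi(ab)=\phi(a'b)$ for all $b\in A$.

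\medskip
\noindent\textbf{Problem $L$}: \emph{Determine the maximum $L=L(\bk)$ of
\[
\ell(\phi,\ba):=\sum_{a\in A}\alpha_a\log|P(a)|
\]
over all optimal pairs $(\phi,\ba)$ such that $\phi$ is partite and has no twins, and every $\alpha_a$ is positive.}
\medskip

We call these pairs \emph{$L$-feasible}. By Lemma~\ref{lm:L} below, only finitely many patterns occur and the maximum is attained. Clearly $L\ge0$. Informally, $L$ measures the freedom that the vertices in one part of a complete multipartite graph have to play different roles in a colouring.

\begin{theorem}\label{th:order}
There is $C=C(\bk)$ such that, for all $n\in\mathbb N$,
\[
C^{-1}\,2^{Qn^2/2+Ln}\le F(n;\bk)\le C\,2^{Qn^2/2+Ln}.
\]
\end{theorem}

\begin{corollary}\label{cor}
We have $F(n;\bk)=\Theta(2^{Qn^2/2})$ if and only if there are no two optimal pairs $(\phi,\ba)$ and $(\phi',\ba)$, with $\ba$ positive, such that $\phi,\phi'\in\Phi_1(r;\bk)$ are distinct but agree on $[r-1]$. This is the case whenever $\bk$ has the extension property. In particular, $F(n;(k_1,k_2))=\Theta(2^{t_{k_2-1}(n)})$ for all $k_1\ge k_2\ge3$.
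\end{corollary}

The last theorem sharpens~\cite[Lemma~7 and Theorem~5]{PSY}.

\begin{theorem}\label{th:partite}
There is $C=C(\bk)$ with the following property. Let $G$ be a complete multipartite graph of order $n$ with part sizes $n_1,\dots,n_r\ge1$, where $r<R(\bk)$. Then
\[
\Pi\le F(G;\bk)\le2^{Cn}\,\Pi,\qquad\text{where}\quad\Pi:=\max_{\phi\in\Phi_1(r;\bk)}\prod_{i<j}|\phi(ij)|^{n_in_j}.
\]
If moreover $F(G;\bk)\ge2^{(Q-\eta)n^2/2}$, where $\eta\ge0$ and $\eta+1/n\le1/C$, then some optimal pair $(\phi,\ba)$ with $\phi\in\Phi_1(r;\bk)$ satisfies $\sum_i|\alpha_i-n_i/n|\le C\sqrt{\eta+1/n}$.
\end{theorem}

The exponent $Cn$ has the best possible order. For $\bk=(4,3)$ and $G=K_{m,m,m}$ we have $\Pi=2^{2m^2}$. On the other hand, we may colour the edges between the first two parts freely, and let each vertex of the third part use only colour $1$ towards one of these two. This gives $2^{m^2}(2^{m+1}-1)^m$ valid colourings.

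\medskip
Section~\ref{sec:sym} contains the proof of Theorem~\ref{th:all}. In Section~\ref{sec:count} we prove a counting lemma by an entropy argument, and in Section~\ref{sec:opt} we analyse the two optimisation problems. The remaining results are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:end} discusses what is left open.

Implicit constants may depend on $\bk$. We write $|\bx|:=\sum_ax_a$, and inequalities between vectors are coordinatewise. A \emph{transversal} of a partition has one vertex in each part. An \emph{extension} of a colouring always means a valid one.

\section{Symmetrisation and the structure of all extremal graphs}\label{sec:sym}

We start from two known consequences of Zykov's symmetrisation~\cite{zykov}. Part~(i) below comes from the proof of~\cite[Theorem~2]{PSY}. Part~(ii) is the edge deletion lemma of~\cite{BHS}, where the counterpart of identity~\eqref{eq:row} also appears. Since the setting of~\cite{BHS} is slightly different, we include the proof.

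\begin{lemma}\label{lm:sym}
Let $u,v$ be distinct non-adjacent vertices of a $\bk$-extremal graph $G$.
\begin{itemize}
\item[(i)] Each valid colouring of $G-\{u,v\}$ has as many extensions to $G-v$ as to $G-u$. Replacing $v$ by a clone of $u$ gives a $\bk$-extremal graph.
\item[(ii)] If $vw\in E(G)$ and $uw\notin E(G)$, then $G-vw$ is $\bk$-extremal.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\sigma_u,\sigma_v$ be the two numbers of extensions of $\sigma$. Then $F(G;\bk)=\sum_\sigma\sigma_u\sigma_v$, while the two graphs obtained by cloning have $\sum_\sigma\sigma_u^2$ and $\sum_\sigma\sigma_v^2$ valid colourings. Extremality gives $\sum_\sigma(\sigma_u-\sigma_v)^2\le0$, and both assertions follow.

(ii) For a valid colouring $\sigma$ of $G-\{u,v,w\}$, let $\sigma_u,\sigma_v,\sigma_w$ count its extensions when the indicated vertex alone is added. The graph $G'$ obtained by replacing $w$ by a clone $u'$ of $u$ is extremal. If $\sigma_u>0$, extend $\sigma$ to $u'$ and apply~(i) to $G'$, obtaining $\sigma_v=\sigma_u$. Likewise $\sigma_w=\sigma_u$. Hence
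$F(G-vw;\bk)=\sum_\sigma\sigma_u\sigma_v\sigma_w=\sum_\sigma\sigma_u^2\sigma_v=F(G';\bk)$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{th:all}.}
Suppose that the theorem fails for $n$, and take a counterexample $G$ with the fewest edges. It has three vertices $u,v,w$ spanning only the edge $vw$. By Lemma~\ref{lm:sym}(ii) and minimality, $G-vw$ is an extremal complete multipartite graph, with $r$ parts say. One part $X$ contains $u,v,w$. Put $H:=G-X$. As $G\supseteq K_{r+1}$, the graph $K_{r+1}$ has a valid colouring.

Let $\sigma$ be a valid colouring of $H$. Let $\cA=\cA_\sigma$ be the set of maps $a:V(H)\to[s]$ that extend $\sigma$ to one new vertex joined to all of $H$. For $a,b\in\cA$, let $\Lambda(a,b)$ be the set of colours that can validly be given to $vw$ when $a$ is used at $v$ and $b$ at $w$. The numbers $M(a,b):=|\Lambda(a,b)|$ form a symmetric matrix $M=M_\sigma$. Use $b$ at every vertex of $X\setminus\{u,v\}$ and apply Lemma~\ref{lm:sym}(i). This gives
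\begin{equation}\label{eq:row}
\sum_{a\in\cA}M(a,b)=|\cA|\qquad\text{for all $\sigma$ and all $b\in\cA$.}
\end{equation}
Some colouring of $K_{r+1}$ is invalid, since otherwise every entry of $M$ would be $s\ge2$. In particular $r\ge2$.

\medskip
\noindent\textbf{Case 1}: \emph{$H$ is the complete graph $K_{r-1}$.}

Suppose first that $|X|=3$, so that $G-\{u,v\}=K_r$. By~\eqref{eq:row}, for every valid colouring of this $K_r$, a new vertex has as many extensions when joined to all of $K_r$ as when joined to all but $w$. By the symmetry of $K_r$, the same holds with any $y\in V(H)$ in place of $w$. Thus $F(G-vy;\bk)=F(G;\bk)$. But $u,v,w$ still span exactly one edge in $G-vy$, contradicting minimality.

So $|X|\ge4$. Let $G^*$ be obtained from $G-vw$ by adding a $4$-cycle inside $X$. A clique of $G^*$ has at most two vertices in $X$. Summing over those $\sigma$ with $\cA\ne\emptyset$, we get
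\[
\sum_\sigma|\cA|^{|X|-4}\operatorname{tr}(M^4)=F(G^*;\bk)\le F(G-vw;\bk)=\sum_\sigma|\cA|^{|X|}.
\]
By~\eqref{eq:row}, the all-ones vector is an eigenvector of $M$ with eigenvalue $|\cA|$. Therefore all other eigenvalues of each $M$ vanish, and all its entries equal $1$. In other words, every valid colouring of $K_{r+1}$ minus an edge has exactly one extension to $K_{r+1}$.

Choose a valid colouring of $K_{r+1}$, a vertex $x$ and a colour $c$ so as to maximise the number of edges of colour $c$ at $x$. Let $xy$ be such an edge. If some edge $xz$ had another colour, we could turn $z$ into a clone of $y$ and then colour $yz$, contradicting maximality. So all edges at $x$ have colour $c$. But then $xy$ can validly be given any other colour, contradicting uniqueness.

\medskip
\noindent\textbf{Case 2}: \emph{$H$ has a part $Y$ with $|Y|\ge2$.}

Consider a valid colouring of $K_r$ with a distinguished vertex $w$. Given a bijection between the other vertices and the parts of $H$, we can \emph{blow it up} to a valid colouring $\sigma$ of $H$ and a map $b\in\cA_\sigma$.

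\begin{claim}\label{cl:same}
Two valid colourings of $K_r$ that differ on only one edge admit the same colourings of the edges to a new vertex joined to all of $K_r$.
\end{claim}

\begin{claimproof}
Call the edge $wy$, and let $c_1\ne c_2$ be its colours in the two colourings. Blow up so that $y$ corresponds to $Y$, and split $Y$ into non-empty sets $Y_1,Y_2$. For $i,j\in\{1,2\}$ let $b_{ij}$ equal $c_i$ on $Y_1$, equal $c_j$ on $Y_2$, and agree with the blow-up elsewhere. No clique meets both $Y_1$ and $Y_2$, so $b_{ij}\in\cA$.

Fix $a\in\cA$ and $d\in[s]$. Colour $G[V(H)\cup\{v,w\}]$ using $\sigma$, with $a$ at $v$, with $b_{ii}$ at $w$, and with $d$ on $vw$. Let $f_i\in\{0,1\}$ indicate that this colouring is valid after deleting $Y_2$, and let $g_i$ indicate the same for $Y_1$. Then $d\in\Lambda(a,b_{ij})$ if and only if $f_ig_j=1$. A forbidden clique must contain $vw$, so it has colour $d$. Hence $f_1\le f_2$ and $g_1\le g_2$ if $d=c_1$, and the reverse inequalities hold if $d\ne c_1$. In both cases $(f_1-f_2)(g_1-g_2)\ge0$. By~\eqref{eq:row},
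\[
\sum_{a\in\cA}\sum_{d\in[s]}(f_1-f_2)(g_1-g_2)=\sum_{i,j}(-1)^{i+j}\sum_{a\in\cA}M(a,b_{ij})=0,
\]
so every term on the left vanishes. When $a$ is constant on each part of $H$, we have $f_i=g_i$ and therefore $f_1=f_2$. This is the claim.
\end{claimproof}

\begin{claim}\label{cl:avoid}
If a vertex $w$ lies in a $K_{k_c-1}$ of colour $c$ in a valid colouring of $K_r$, then there is an extension to $K_{r+1}$ in which the new edge at $w$ does not have colour $c$.
\end{claim}

\begin{claimproof}
Blow up to obtain $\sigma$ and $b$. By assumption $c\notin\Lambda(b,b)$. So, by~\eqref{eq:row}, some $\Lambda(a,b)$ contains a colour other than $c$. Now restrict $a$ to a transversal of $H$.
\end{claimproof}

Call an edge \emph{$c$-blocked} in a valid colouring if recolouring it with $c$ destroys validity. By Claim~\ref{cl:same}, a $c$-blocked edge of $K_{r+1}$ stays $c$-blocked when any one vertex outside it is deleted. Since $K_{r+1}$ has both valid and invalid colourings, it has a valid colouring with a blocked edge. Hence so does $K_r$.

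Choose a valid colouring of $K_r$, a colour $c$ and a $c$-blocked edge $ww'$ so as to minimise the number of edges of colour $c$ at $w$. There is a set $S$ of $k_c-2\ge1$ further vertices such that $S\cup\{w\}$ and $S\cup\{w'\}$ are cliques of colour $c$. Add a vertex as in Claim~\ref{cl:avoid}, and then delete a vertex of $S$. The edge $ww'$ is still $c$-blocked, and $w$ has lost an edge of colour $c$. This contradiction completes the proof.\hfill$\square$

\section{A counting lemma}\label{sec:count}

Let $J$ be a graph on $[r]$ with edge set $E$, and let $\cV\subseteq[s]^E$ be non-empty. A \emph{box} is a family $\phi$ of non-empty lists $\phi(e)\subseteq[s]$ with $\prod_{e\in E}\phi(e)\subseteq\cV$. The next lemma is used for both Theorem~\ref{th:order} and Theorem~\ref{th:partite}.

\begin{lemma}\label{lm:count}
There is $C=C(r,s)$ such that the following holds. Let $G$ be the blow-up of $J$ with non-empty parts $Y_1,\dots,Y_r$ of sizes $n_1,\dots,n_r$, and let $n:=\sum_in_i$. Then the number of colourings of $G$ that induce an element of $\cV$ on every transversal is at most
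\[
2^{Cn}\max_{\phi\text{ a box}}\ \prod_{ij\in E}|\phi(ij)|^{n_in_j}.
\]
\end{lemma}

We will expose a random colouring, taking one vertex from each part at a time. Such conditioning makes the remaining edges nearly independent, an idea known as pinning or correlation rounding~\cite{Mon,RT}. The additional point here is that an excess of entropy over the value allowed by boxes forces the entropy to drop at the next step, so quickly that the excesses have a bounded sum.

\subsection{An entropy inequality}

We write $\ent$ for Shannon entropy. For $X=(X_e)_{e\in E}$, let $X_{-e}$ consist of all coordinates except $X_e$.

\begin{proposition}\label{pr:ent}
Let $\bm a\in(\{0\}\cup[1,\infty))^E$, and let $b$ be the maximum of $\sum_ea_e\log|\phi(e)|$ over all boxes. There is $C$ such that every random element $X$ of $\cV$ and every finitely-valued random variable $W$ satisfy
\[
\sum_ea_e\ent(X_e\mid X_{-e},W)\le b+C\Big(\sum_ea_e\big(\ent(X_e\mid W)-\ent(X_e\mid X_{-e},W)\big)\Big)^{2/3}.
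\]
\end{proposition}

\begin{proof}
Let $E':=\{e:a_e>0\}$. Suppose first that $X_e$ is constant for $e\notin E'$, and put $\theta:=\sum_e\ent(X_e)-\ent(X)$. We show that
\begin{equation}\label{eq:ent}
\sum_ea_e\ent(X_e)\le b+C\theta^{2/3}.
\end{equation}
Let $\mu$ be the product of the marginal distributions of $X$. Then $\theta$ is the relative entropy of the law of $X$ with respect to $\mu$, so Jensen's inequality gives $\mu(\cV)\ge2^{-\theta}\ge1-\theta$.

Fix a small constant $\delta\in(0,1/s)$. Taking $C$ large, we may assume that $\theta<\delta^{|E|}$. The lists $\phi(e):=\{c:\mathbb P(X_e=c)\ge\delta\}$ then form a box, because each point of their product has $\mu$-measure greater than $\theta$. Writing $p_e:=\mathbb P(X_e\notin\phi(e))\le s\delta$, we have
\[
\ent(X_e)\le\log|\phi(e)|+O(p_e^{2/3}),
\]
with a constant depending only on $s$. If some list $\phi(e)$ with $e\in E'$ can be enlarged to give another box, then $\sum_ea_e\log|\phi(e)|\le b-\log\frac s{s-1}$, and~\eqref{eq:ent} holds because $\delta$ is small. Otherwise, for all $e\in E'$ and $c\notin\phi(e)$, some point outside $\cV$ has $\mu$-measure at least $\mathbb P(X_e=c)\delta^{|E|-1}$. So $p_e=O(\theta)$, and~\eqref{eq:ent} holds again.

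In general, let $W':=(W,(X_e)_{e\notin E'})$. Apply~\eqref{eq:ent} conditionally on $W'$ and average. By concavity,
\[
\sum_ea_e\ent(X_e\mid W')\le b+C\Big(\sum_{e\in E'}\ent(X_e\mid W')-\ent(X\mid W')\Big)^{2/3}.
\]
For $e\in E'$ we have $\ent(X_e\mid X_{-e},W)\le\ent(X_e\mid W')\le\ent(X_e\mid W)$. Also, the chain rule gives $\ent(X\mid W')\ge\sum_{e\in E'}\ent(X_e\mid X_{-e},W)$. The proposition follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lm:count}}

For given $r,s$ there are finitely many pairs $(J,\cV)$, so constants may depend on them. We may assume that $E\neq\emptyset$. Let $\mathcal P\subseteq\mathbb R^E$ consist of all vectors dominated by a convex combination of the vectors $(\log|\phi(e)|)_{e\in E}$, where $\phi$ is a box. This polyhedron is defined by finitely many inequalities $\bm a\cdot\bm p\le b$ with $\bm a\ge0$. After scaling, each pair $(\bm a,b)$ is as in Proposition~\ref{pr:ent}.

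Choose $\sigma$ uniformly among the colourings being counted. Its law is invariant under permutations of each part. Order each part, and let $S_m$ contain the first $\min\{m,n_i\}$ vertices of every $Y_i$. Let $W_m$ be the restriction of $\sigma$ to the edges meeting $S_m$. Let $y_i$ be the last vertex of $Y_i$, and put $X_{ij}:=\sigma(y_iy_j)$ for $ij\in E$. Define $\bm h_m\in\mathbb R^E$ by $h_m(e):=\ent(X_e\mid W_m)$. Then
\begin{equation}\label{eq:sandwich}
h_{m+1}(e)\le\ent(X_e\mid X_{-e},W_m)\le h_m(e).
\end{equation}
To see the first inequality for $e=ij$, swap $y_t$ with the $(m+1)$st vertex of $Y_t$ for each $t\notin\{i,j\}$ with $n_t>m$. This fixes $y_i$, $y_j$ and $S_m$, and sends every other edge of the transversal to an edge meeting $S_{m+1}$.

Fix a defining inequality of $\mathcal P$ and put $g_m:=\bm a\cdot\bm h_m-b$. This sequence is non-increasing and $g_0=O(1)$. By~\eqref{eq:sandwich} and Proposition~\ref{pr:ent},
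\[
g_{m+1}\le C(g_m-g_{m+1})^{2/3}.
\]
So consecutive terms in an interval $(t,2t]$ with $t>0$ differ by at least $(t/C)^{3/2}$, and the terms in this interval have sum $O(t+\sqrt t)$. Summing over dyadic $t$ gives $\sum_m\max\{g_m,0\}=O(1)$. Let $\eps_m$ be the largest value of $\max\{g_m,0\}$ over all the defining inequalities. Then $\sum_m\eps_m=O(1)$.

\begin{claim}
The vector $\bm p$ given by $p_e:=\max\{0,\ \max_{0\le m\le n}(h_m(e)-\eps_m)\}$ lies in $\mathcal P$.
\end{claim}

\begin{claimproof}
Take a defining inequality $\bm a\cdot\bm p\le b$. As $b\ge0$, we may assume that $a_ep_e>0$ for some $e$. For each such $e$, write $p_e=h_{m_e}(e)-\eps_{m_e}$, and let $m=m_f$ be the least of these indices. By monotonicity, $p_e\le h_m(e)$ for each such $e$. Since $a_f\ge1$, we get $\bm a\cdot\bm p\le\bm a\cdot\bm h_m-a_f\eps_m\le b$.
\end{claimproof}

Let $w_m(ij)\le n$ be the number of edges between $Y_i$ and $Y_j$ that meet $S_{m+1}$ but not $S_m$. By symmetry, the colour of each of them has entropy $h_m(ij)\le p_{ij}+\eps_m$ given $W_m$. Since $\sum_mw_m(ij)=n_in_j$, the chain rule and subadditivity give
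\[
\ent(\sigma)\le\sum_{m=0}^{n-1}\sum_{ij\in E}w_m(ij)(p_{ij}+\eps_m)\le\sum_{ij\in E}n_in_jp_{ij}+O(n).
\]
As $\bm p\in\mathcal P$, the last sum is at most $\sum n_in_j\log|\phi(ij)|$ for some box $\phi$.\hfill$\square$

\section{The optimisation problems}\label{sec:opt}

Let $\phi$ be a valid pattern on $A$. Its \emph{deficit} is the quadratic form
\[
D(\phi,\bx):=\tfrac12\big(Q|\bx|^2-q(\phi,\bx)\big),
\]
which is non-negative for $\bx\ge0$. An \emph{attachment} is a map $\pi:A\to2^{[s]}$ such that adding a new vertex with these lists keeps $\phi$ valid. Its \emph{degree} is $d(\pi,\bx):=\sum_ax_a\log|\pi(a)|$. For instance, each $a\in A$ gives an attachment $\phi_a:b\mapsto\phi(ab)$.

Part~(iii) of the next lemma is a square-root error bound of the kind proved by Luo and Sturm~\cite{LS}. We give a direct argument.

\begin{lemma}\label{lm:D}
Let $\phi$ be a valid pattern on $A$, let $\bx\ge0$, and put $D:=D(\phi,\bx)$. The following hold, with constants depending only on $\bk$ and $|A|$.
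\begin{itemize}
\item[(i)] Every attachment $\pi$ satisfies $d(\pi,\bx)\le Q|\bx|+\sqrt{2QD}$.
\item[(ii)] If $D=0$, then $d(\phi_a,\bx)=Q|\bx|$ whenever $x_a>0$, and $D(\phi,\bx+\bm u)=O(\|\bm u\|_1^2)$ for every real vector $\bm u$ whose support lies in that of $\bx$.
\item[(iii)] There is $\by$ with $0\le\by\le\bx$, $D(\phi,\by)=0$ and $|\bx-\by|=O(\sqrt D)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Giving the new vertex weight $t\ge0$ shows that $D-t(d(\pi,\bx)-Q|\bx|)+Qt^2/2\ge0$. Now optimise over $t$.

(ii) The degrees $d(\phi_a,\bx)$ are at most $Q|\bx|$ by~(i), and $\sum_ax_ad(\phi_a,\bx)=Q|\bx|^2$. This gives the first assertion. It says that the gradient of the deficit at $\bx$ vanishes on the support of $\bx$, which gives the second.

(iii) Let $\langle\cdot,\cdot\rangle$ be the symmetric bilinear form of the deficit. By a \emph{zero} we mean a non-zero vector $\bz\ge0$ of deficit $0$. A zero minimises the deficit on the non-negative orthant, so $\langle\bz,\bm u\rangle\ge0$ for all $\bm u\ge0$. For each set $I$ that is the support of a zero, fix one such zero $\bz_I$.

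Starting from $\bx$, and while the current support contains such a set $I$, subtract the largest multiple of $\bz_I$ that leaves a non-negative vector. The support shrinks each time. We obtain $\bx=\sum_I\lambda_I\bz_I+\bm u$ with $\lambda_I\ge0$ and $\bm u\ge0$, where no zero is supported inside the support of $\bm u$. By compactness, $\langle\bm u,\bm u\rangle=\Omega(|\bm u|^2)$.

All terms in the expansion of $D=\langle\bx,\bx\rangle$ are non-negative. Hence $|\bm u|=O(\sqrt D)$ and $\lambda_I\lambda_{I'}\langle\bz_I,\bz_{I'}\rangle\le D$ for all $I,I'$. For a large constant $C$, it follows that $\langle\bz_I,\bz_{I'}\rangle=0$ whenever $\lambda_I,\lambda_{I'}>C\sqrt D$. Let $\by$ be the sum of those $\lambda_I\bz_I$ with $\lambda_I>C\sqrt D$.
\end{proof}

We will twice use the following observation.
\begin{itemize}
\item[$(*)$] If a list of a valid pattern cannot be enlarged, then it is determined by the other lists: it consists of all colours that create no forbidden clique on that pair.
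\end{itemize}

\begin{lemma}\label{lm:L}
Let $(\phi,\ba)$ be $L$-feasible, with parts $P_1,\dots,P_r$ of total weights $\beta_1,\dots,\beta_r$, and let $T$ be a transversal.
\begin{itemize}
\item[(i)] The pair $(\phi|_T,\bm\beta)$ is optimal, and $|\phi(ab)|$ depends only on the parts containing $a$ and $b$.
\item[(ii)] A vertex of $P_i$ is determined by its lists to $T\setminus P_i$.
\end{itemize}
Moreover, Problem $L$ involves finitely many patterns and its maximum is attained.
\end{lemma}

\begin{proof}
The value $q(\phi,\ba)=Q$ is an average, with positive coefficients, of the values $q(\phi|_T,\bm\beta)\le Q$. So all of these equal $Q$. Consider two transversals through $b$ which differ only in that one uses $a$ and the other $a'$. By Lemma~\ref{lm:D}(ii), $b$ has degree $Q$ in both, so $|\phi(ab)|=|\phi(a'b)|$. This proves~(i).

By optimality, no list can be enlarged in the restriction of $\phi$ to a transversal. Suppose that $a,a'\in P_i$ have the same lists to $T\setminus P_i$, and let $b\notin P_i$. Substituting first $a,b$ and then $a',b$ into $T$, we see from~$(*)$ that $\phi(ab)=\phi(a'b)$. As there are no twins, $a=a'$. This proves~(ii).

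Thus $r<R(\bk)$ and $|P_i|\le2^{sr}$, so there are finitely many patterns. Any optimal pair with positive weights and non-empty lists is $L$-feasible, so the feasible set is non-empty. Take a maximising sequence with $\phi$ fixed. By~(i), we may assume that the weights are equal within each part, and also that they converge to some $\ba$. Then $(\phi,\ba)$ is optimal, and by continuity every vertex has degree $Q$.

Delete the parts of weight zero. It remains to check that no twins $a,a'$ appear. If they did, some deleted vertex $b$ would have $\phi(ab)\ne\phi(a'b)$. Replacing both of these non-empty lists by their union would give an attachment to the remaining pattern of degree greater than $Q$, contrary to Lemma~\ref{lm:D}(i).
\end{proof}

We also need to bound $\ell$ at pairs that are only nearly optimal, and whose weights may have very different orders of magnitude. For $\kappa\ge1$, a \emph{$\kappa$-frame} is a partite pattern $\psi$ on a (possibly empty) set $A$, together with a positive vector $\bx\in\mathbb R^A$, such that the following holds for all distinct $a,a'$ in the same part: $x_{a'}\ge x_a/\kappa$, and some $b$ with $x_b\ge x_a/\kappa$ satisfies $\psi(ab)\ne\psi(a'b)$. We define $\ell(\psi,\bx)$ by the same formula as before.

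\begin{lemma}\label{lm:frame}
Let $(\psi,\bx)$ be a $\kappa$-frame on $A$. Let $\phi$ be a valid pattern on $A'\supseteq A$ that extends $\psi$ and has no empty list between $A$ and $A'\setminus A$, and let $\bx'\ge0$ extend $\bx$. Then
\[
\ell(\psi,\bx)\le L|\bx'|+O\big(\sqrt{D(\phi,\bx')}\big),
\]
with a constant depending only on $\bk$, $\kappa$ and $|A'|$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lm:D}(iii) to $(\phi,\bx')$, obtaining $\by$, and put $\Delta:=|\bx'-\by|$. Call a part of $\psi$ \emph{heavy} if it has a vertex $a$ with $x_a>\kappa^2\Delta$. The other parts contribute $O(\Delta)$ to $\ell(\psi,\bx)$. By the definition of a frame, the vertices of a heavy part lie in the support of $\by$, and any two of them have different lists to some vertex of $A$ in this support.

If two vertices of $A'\setminus A$ in the support have an empty list, move all the weight of one to the other. The deficit is affine and non-negative along this move, and vanishes at an interior point, so it stays zero. Repeat for as long as possible. Then delete all vertices of weight zero, and merge twins.

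Unless $\by=0$, the result is an $L$-feasible pair scaled by $|\by|$, in which each heavy part keeps all its vertices. So the sum of $y_a\log|P(a)|$ over the vertices in heavy parts is at most $L|\by|\le L|\bx'|$. Replacing $y_a$ by $x_a$ adds $O(\Delta)$.
\end{proof}

\section{Proofs of Theorems~\ref{th:order} and~\ref{th:partite}}\label{sec:proofs}

\subsection{The lower bound in Theorem~\ref{th:order}}

We may assume that $n$ is large. Let $(\phi,\ba)$, on the vertex set $A$, solve Problem $L$, and use the notation of Lemma~\ref{lm:L}. Let $G$ be complete multipartite of order $n$, with parts $V_i$ of sizes $\beta_in+O(1)$. Consider the pairs $(\tau,\sigma)$ in which $\tau$ maps each $V_i$ into $P_i$ and $\sigma(uv)\in\phi(\tau(u)\tau(v))$ for every edge $uv$. Each such $\sigma$ is valid.

There are $2^{Ln+O(1)}$ maps $\tau$. By Lemmas~\ref{lm:L}(i) and~\ref{lm:D}(ii), each is paired with the same number $2^{Qn^2/2-O(1)}$ of colourings. It suffices to show that, in almost every pair, $\sigma$ is paired with only $O(1)$ maps.

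Let $\gamma>0$ be a small constant. By Chernoff's bound, almost every pair satisfies the following for all $a,b\in A$.
\begin{itemize}
\item[(a)] We have $|\tau^{-1}(b)|\ge\gamma n$, and each vertex $v$ sends at least $\gamma n$ edges of each colour in $\phi(\tau(v)b)$ to $\tau^{-1}(b)$.
\item[(b)] Every colour of $\phi(ab)$ appears between any subsets of $\tau^{-1}(a)$ and $\tau^{-1}(b)$ of size at least $\gamma n/|A|$.
\end{itemize}
Fix such a pair, and let $(\tau',\sigma)$ be another pair. Call $(a,a')$ \emph{big} if $|\tau^{-1}(a)\cap\tau'^{-1}(a')|\ge\gamma n/|A|$. Fix a transversal $b_1,\dots,b_r$ of $\phi$, and choose $b_j'$ so that $(b_j,b_j')$ is big.

If $(a,a')$ is big, then $\phi(ab_j)\subseteq\phi(a'b_j')$ for all $j$ by~(b). These lists have the same size, so they are equal. By Lemma~\ref{lm:L}(ii), $a$ determines $a'$. Hence $\tau'$ takes the value $b_j'$ on all but fewer than $\gamma n$ vertices of $\tau^{-1}(b_j)$. Now~(a) gives, in the same way, $\phi(\tau(v)b_j)=\phi(\tau'(v)b_j')$ for all $v$ and $j$. So $\tau'$ is determined by $b_1',\dots,b_r'$, for which there are $O(1)$ choices.\hfill$\square$

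\subsection{The upper bound in Theorem~\ref{th:order}}

The parts of an extremal graph may have very different sizes. We describe the colourings of the edges meeting the largest parts, absorb those parts into a frame, and continue by induction. As in~\cite{abks,PSexact}, atypical vertices are excluded by comparison with the graph obtained by deleting them.

We use two standard tools (see~\cite{KS}). A pair of disjoint vertex sets is \emph{$\eps$-regular} if passing to subsets of relative size at least $\eps$ changes its edge density by at most $\eps$.
\begin{itemize}
\item \emph{Regularity Lemma.} For all $\eps>0$ and $s,t\in\mathbb N$ there is $M$ such that the following holds for every $s$-edge-coloured graph on $n\ge M$ vertices and every partition of its vertices into at most $t$ sets. There are $m$ disjoint clusters of equal size, with $1/\eps\le m\le M$, each inside one of the sets, which cover all but $\eps n$ vertices, and all but $\eps m^2$ pairs of which are $\eps$-regular in every colour.
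\item \emph{Embedding Lemma.} For all $\gamma>0$ and $k\in\mathbb N$ there is $\eps>0$ such that any $k$ sufficiently large disjoint sets, pairwise $\eps$-regular with density at least $\gamma$, have a transversal that is a clique.
\end{itemize}

Let $(\psi,\bx)$ be a frame on $A$. Let $G$ be a complete multipartite graph on a set $V$ of $n$ further vertices, and put $N:=|\bx|+n$. A \emph{configuration} is a valid pattern $\omega$ on $A\cup V$ that extends $\psi$, has non-empty lists between $A$ and $V$, and on $V$ is a colouring of $G$ (so edges have lists of size one and non-edges have empty lists). The \emph{label} of $v\in V$ is its family of lists to $A$.

For any pattern $\theta$ on $A\cup V$, let $D(\theta)$ be its deficit with weights $\bx$ on $A$ and $1$ on $V$. The \emph{mass} of a configuration $\omega$ is $2^{-D(\omega)}$. Let $Z=Z(\psi,\bx,G)$ be the total mass of all configurations, and put
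\[
\Gamma:=\ell(\psi,\bx)-LN,\qquad\rho=\rho(\psi,\bx,G):=2^\Gamma Z.
\]
If $A=\emptyset$, then $\rho=F(G;\bk)\,2^{-Qn^2/2-Ln}$. Extremal graphs are complete multipartite with fewer than $R(\bk)$ parts, so the upper bound follows from the next proposition.

\begin{proposition}\label{pr:main}
Fix $\psi$, $\kappa$ and $r$. Then $\rho(\psi,\bx,G)$ is bounded over all $\kappa$-frames $(\psi,\bx)$ and all complete multipartite graphs $G$ with at most $r$ parts whose order $n$ satisfies $n\le x_a$ for every $a\in A$.
\end{proposition}

\noindent\emph{Proof.}
We start with a crude estimate. There are $2^{O(n)}$ ways to label $V$. Given the labels, split each part of $G$ according to them. A colouring of $G$ completes a configuration exactly when it does so on every transversal of this refined partition. So Lemma~\ref{lm:count} applies, and each box, together with $\psi$ and the labels, is a valid pattern on a bounded set. Hence, if $Z>0$,
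\begin{equation}\label{eq:crude}
Z\le2^{O(n)-D_0}\le2^{O(n)},
\end{equation}
where $D_0$ is the deficit of such a pattern, weighted by $\bx$ and the sizes of the refined parts. We note for later that~\eqref{eq:crude} also holds if labels may contain empty lists.

By Lemma~\ref{lm:frame}, $\Gamma\le O(\sqrt{D_0})$, and so $\log\rho\le O(n)+O(\sqrt{D_0})-D_0$. Thus $\rho$ is bounded when $n$ is bounded, which settles the case $r=0$. Moreover, if $\rho\ge1$ and $n\ge1$, then $D_0=O(n)$, and so
\begin{equation}\label{eq:Zlow}
Z\ge2^{-\Gamma}\ge2^{-O(\sqrt n)}.
\end{equation}

We now use induction on $r$, for all $\psi$ and $\kappa$ simultaneously. Suppose that $\rho\to\infty$ along a sequence of pairs $(\bx,G)$. Asymptotic notation refers to this sequence and is uniform over configurations. We pass to subsequences freely.

Replace each $G$ by an induced subgraph maximising $\rho$. Since $L\ge0$, we then have
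\begin{equation}\label{eq:record}
Z(\psi,\bx,G-S)\le Z\qquad\text{for all }S\subseteq V.
\end{equation}
By the above, $n\to\infty$. We may assume that $G$ has non-empty parts $V_1,\dots,V_r$, whose sizes satisfy $n_i/n\to\beta_i$. Call $V_i$ \emph{large} if $\beta_i>0$, and \emph{small} otherwise. Write $Z(\cC)$ for the mass of a family $\cC$ of configurations.

\begin{claim}\label{cl:chart}
There are a fixed partite pattern $\phi$ on a set $A\cup B$ extending $\psi$, constants $\gamma_b>0$ for $b\in B$, and families $\cC$ with $Z(\cC)\ge Z/\min\{n,\sqrt\rho\}$, such that the following hold.
\begin{itemize}
\item[(i)] The parts of $\phi$ are those of $\psi$ and one part $B_i\subseteq B$ for each large $V_i$. There are no twins in $B$, and $\sum_{b\in B_i}\gamma_b=\beta_i$.
\item[(ii)] The vector $\bz:=(\bx,(\gamma_bn)_{b\in B})$ satisfies $|\bz|=N$ and $D(\phi,\bz)=o(n^2)$.
\item[(iii)] Each $\omega\in\cC$ has a \emph{chart}, that is, disjoint sets $U_b\subseteq V_i$ (for $b\in B_i$) of sizes $(\gamma_b+o(1))n$ with the following properties. Every vertex of $U_b$ has label $\phi_b|_A$. For all $X\subseteq U_b$ and $Y\subseteq U_{b'}$, the number of edges of colour $c$ between $X$ and $Y$ is $|X||Y|/|\phi(bb')|+o(n^2)$ if $c\in\phi(bb')$, and $o(n^2)$ otherwise.
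\end{itemize}
\end{claim}

\begin{claimproof}
For each configuration $\omega$, apply the Regularity Lemma to its colouring of $G$, with the partition given by parts and labels. Define a pattern $\theta$ on $A\cup V$ as follows. It agrees with $\omega$ on pairs meeting $A$. A pair of vertices in distinct clusters gets those colours in which the two clusters are regular and dense. All other lists are empty.

Let the density threshold and the regularity parameter tend to zero sufficiently slowly, the latter being much smaller than the former. Then $\theta$ is valid by the Embedding Lemma, only $2^{o(n^2)}$ patterns $\theta$ arise, and all but $o(n^2)$ edges of $G$ have their colour in their $\theta$-list. So the configurations that give a particular $\theta$ have mass at most $2^{-D(\theta)+o(n^2)}$.

For disjoint $X,Y\subseteq V$ and a colour $c$, compare the number of edges of colour $c$ between $X$ and $Y$ with its expectation when colours are chosen uniformly from the non-empty $\theta$-lists. For fixed $\eps>0$, Chernoff's bound and $D(\theta)\ge0$ show that the configurations with some deviation above $\eps n^2$ have mass at most $2^{-\Omega(n^2)}$. The same is true of those with $D(\theta)>\eps n^2$. By~\eqref{eq:Zlow}, after discarding mass $o(Z)$ we may assume that $D(\theta)$ and all deviations are $o(n^2)$.

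Fix such a $\theta$. For a transversal $T$ of $G$, consider the deficit of $\theta|_{A\cup T}$ with weights $(\bx,n_1,\dots,n_r)$. These deficits are non-negative and their average is $D(\theta)$. Hence almost every transversal is \emph{tight}, meaning that its deficit is $o(n^2)$ and its lists between large parts are non-empty. Enlarging one of these lists would lower the deficit by $\Omega(n^2)$, which is impossible. So~$(*)$ applies to them.

By averaging, there is a transversal $T$ such that, for all but $o(n^2)$ edges $uv$ between large parts, substituting $u$ and $v$ into $T$ gives a tight transversal. Sort $V$ into boundedly many classes according to the part and the $\theta$-lists to $A\cup T$. By~$(*)$, for each of these edges, $\theta(uv)$ is non-empty and depends only on the classes of $u$ and $v$.

There are boundedly many possibilities for the parts, labels and common lists of the classes. The vector of class sizes divided by $n$ lies in a simplex, which we cut into cells whose diameter tends to zero sufficiently slowly. By the pigeonhole principle, and after passing to a subsequence, we obtain families $\cC$ of the required mass in which these data are fixed and the relative class sizes converge.

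Let $B$ be the set of classes whose limit $\gamma_b$ is positive, and let $\phi$ be given by $\psi$, the labels and the common lists. It is valid, because $A$ and random representatives of these classes span a copy of it in $\theta$ with probability $1-o(1)$. After merging twins in $B$, we have~(i) and~(iii).

For~(ii), take any $\omega\in\cC$. Add the remaining classes to $\phi$, keeping their labels and making their other lists empty. With the actual class sizes as weights, this valid pattern has deficit $D(\theta)+o(n^2)=o(n^2)$. Lemma~\ref{lm:D}(iii) gives a vector $\by$ of deficit zero within distance $o(n)$ of these weights, and hence within $o(n)$ of $\bz$ (extended by zeros). All entries of $\bz$ on $A\cup B$ are $\Omega(n)$, so $\bz-\by$ is supported inside the support of $\by$. Now apply Lemma~\ref{lm:D}(ii).
\end{claimproof}

By Lemma~\ref{lm:D}(i), every attachment $\pi$ to $\phi$ has $d(\pi,\bz)\le QN+o(n)$. There are finitely many attachments. So we may assume that, for some constant $\xi>0$, each of them either has degree at most $QN-\xi n$ or is \emph{full}, meaning that its degree is $QN+o(n)$. No non-empty list of a full attachment can be enlarged, as this would add $\Omega(n)$ to its degree.

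Let $k:=\max_ck_c$, and fix $\delta>0$ sufficiently small in terms of $\bk$, $\phi$, $\xi$ and the $\gamma_b$. Choose a chart for each $\omega\in\cC$. The Embedding Lemma gives the following.
\begin{itemize}
\item[$(**)$] If $B'\subseteq B$ is a clique in $\phi^{-1}(c)$, and $X_b\subseteq U_b$ has size at least $\delta n$ for each $b\in B'$, then $\omega$ has a clique of colour $c$ with one vertex in each $X_b$.
\end{itemize}
For $v\in V$, define $\pi_v$ on $A$ to be the label of $v$. For $b\in B$, let $\pi_v(b)$ be the set of colours that appear on at least $\delta n$ edges from $v$ to $U_b$. By~$(**)$, $\pi_v$ is an attachment to $\phi$. For $b\in B_i$, the list $\pi_v(b)$ is empty exactly when $v\in V_i$.

Call a set $S\subseteq V$ with $1\le|S|\le k$ \emph{bad} if at least one of the following holds:
\begin{itemize}
\item some $\pi_v$ with $v\in S$ is not full;
\item for some $b\in B$ and $c\in\bigcap_{v\in S}\pi_v(b)$, fewer than $\delta n$ vertices of $U_b$ are joined to all of $S$ in colour $c$.
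\end{itemize}

\begin{claim}\label{cl:bad}
The configurations in $\cC$ that have a bad set have mass at most $2^{-\Omega(n)}Z$.
\end{claim}

\begin{claimproof}
Fix $S$ and a configuration $\omega'$ for $G-S$. Consider those $\omega\in\cC$ that extend $\omega'$ and in which $S$ is bad.

We first show that only $2^{o(n)}$ charts occur among them. Let $(U_b)$ and $(U_b')$ be two of these charts, and suppose that $U_b$ meets both $U'_{b_1}$ and $U'_{b_2}$ in $\Omega(n)$ vertices. Then $b_1$ and $b_2$ have the same lists to $A$. For any $b_3\in B$, choose $b_4$ with $|U'_{b_3}\cap U_{b_4}|=\Omega(n)$. Comparing colour densities in $\omega'$ gives $\phi(b_1b_3)=\phi(bb_4)=\phi(b_2b_3)$. As $B$ has no twins, $b_1=b_2$. The same holds with the charts interchanged. So they agree up to a permutation of $B$ and $o(n)$ vertices, as required.

Now fix the chart and the attachments $\pi_v$ for $v\in S$. We have
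\[
D(\omega)=D(\omega')+\sum_{v\in S}\Big(QN-\sum_{a\in A}x_a\log|\pi_v(a)|\Big)-\frac{Q|S|^2}2.
\]
Call a colouring of the edges between $S$ and $\bigcup_bU_b\setminus S$ \emph{clean} if each edge from $v\in S$ to $U_b$ has its colour in $\pi_v(b)$. The colouring of the edges meeting $S$ in $\omega$ arises from a clean one by colouring or recolouring $O(\delta n)$ edges, which can be done in $2^{O(\sqrt\delta)n}$ ways. So the mass in question is at most $2^{-D(\omega')+t}$, where
\[
t=\sum_{v\in S}\big(d(\pi_v,\bz)-QN\big)+O(\sqrt\delta)n.
\]
If some $\pi_v$ is not full, then $t\le-\xi n/2$.

Otherwise $t\le O(\sqrt\delta)n$, and we need only count clean colourings in which, for some $b$ and $c\in\bigcap_v\pi_v(b)$, only $O(\delta n)$ vertices of $U_b$ are joined to all of $S$ in colour $c$. In a random clean colouring, the vertices of $U_b\setminus S$ have this property independently, with probability at least $s^{-k}$. So Chernoff's bound saves a factor $2^{\xi'n}$, with $\xi'>0$ independent of $\delta$.

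In both cases the mass is at most $2^{-D(\omega')-\Omega(n)}$. Sum over the charts and attachments, then over $\omega'$ using~\eqref{eq:record}, and finally over the $O(n^k)$ sets $S$.
\end{claimproof}

Let $\cC'$ consist of the configurations in $\cC$ with no bad set. By Claims~\ref{cl:chart} and~\ref{cl:bad},
\begin{equation}\label{eq:good}
2^\Gamma Z(\cC')\ge(1-o(1))\sqrt\rho\to\infty.
\end{equation}
For $\omega\in\cC'$, let $\omega^+$ be the pattern on $A\cup B\cup V$ formed by $\phi$, $\omega$ and all the $\pi_v$. It is valid. Indeed, suppose that it has a forbidden clique of colour $c$, meeting $V$ in $S$. Then $S\ne\emptyset$, as $\phi$ is valid. Since $S$ is not bad, $(**)$ lets us replace the vertices of the clique in $B$ by common neighbours of $S$ in colour $c$. This gives a forbidden clique in $\omega$.

Say that $v\in V$ has \emph{type} $b\in B$ if $\pi_v=\phi_b$. A vertex has at most one type, and a vertex whose type is in $B_i$ lies in $V_i$. By Claim~\ref{cl:chart}(iii), all but $o(n)$ vertices of $U_b$ have type $b$.

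\begin{claim}\label{cl:lists}
If $\omega\in\cC'$, $uv\in E(G)$ and $v$ has type $b$, then the colour of $uv$ lies in $\pi_u(b)$.
\end{claim}

\begin{claimproof}
Suppose that this colour $c$ is not in $\pi_u(b)$. The list $\pi_u(b)$ is non-empty and $\pi_u$ is full. So adding $c$ to this list creates a $K_{k_c}$ of colour $c$ on $A\cup B\cup\{u\}$ through $u$ and $b$. Replacing $b$ by $v$ gives a forbidden clique in $\omega^+$, a contradiction.
\end{claimproof}

Given $\omega\in\cC'$, let $W$ be the set of vertices without a type, and let $\tau:V\setminus W\to B$ record the types. Then $|W|=o(n)$ and $y_b:=|\tau^{-1}(b)|=(\gamma_b+o(1))n$. Let $\omega^*$ be the restriction of $\omega^+$ to $A\cup B\cup W$.

The triple $(W,\tau,\omega^*)$ determines all labels and the colouring of $G[W]$. By Claim~\ref{cl:lists}, it confines the colour of every other edge to the corresponding list of $\omega^*$. So the configurations in $\cC'$ with a given triple have mass at most
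\begin{equation}\label{eq:triple}
2^{-D(\omega^*,(\bx,\by,\bm1))}.
\end{equation}
The pair $(\phi,(\bx,\by))$ is a $\kappa'$-frame for a constant $\kappa'$, because $B$ has no twins, its weights are $\Theta(n)$, and the weights on $A$ are at least $n$. Moreover, $\omega^*$ is a configuration for this frame and $G[W]$, except that vertices of $W$ in large parts have empty lists in their labels. Put
\[
\lambda:=\sum_{i:\,V_i\text{ large}}n_i\log|B_i|.
\]
Passing to a subsequence, we may assume that the same one of the following two cases always holds.

\medskip
\noindent\textbf{Case 1}: \emph{for some $\omega\in\cC'$, a vertex $v$ in a large part $V_i$ has no type.}

Add to $B_i$ a new vertex with lists $\pi_v$, and give it half of the $\bz$-weight of some $b\in B_i$. The new vertex has no twin, so we obtain an $O(1)$-frame. Its deficit is
\[
D(\phi,\bz)+\tfrac12z_b\big(d(\phi_b,\bz)-d(\pi_v,\bz)\big)\le o(n^2),
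\]
since $\pi_v$ is full. Lemma~\ref{lm:frame}, with no extra vertices, now gives
\[
\Gamma+\lambda+\beta_in\log(1+1/|B_i|)\le o(n).
\]
There are at most $2^{\lambda+o(n)}$ pairs $(W,\tau)$. For each of them, \eqref{eq:crude} bounds the sum of~\eqref{eq:triple} over $\omega^*$ by $2^{O(|W|)}=2^{o(n)}$. Thus $2^\Gamma Z(\cC')\le2^{\Gamma+\lambda+o(n)}\to0$, contradicting~\eqref{eq:good}.

\medskip
\noindent\textbf{Case 2}: \emph{for every $\omega\in\cC'$, the set $W$ is the union of the small parts.}

Now there are at most $2^\lambda$ maps $\tau$. By~\eqref{eq:triple}, one of those that occur satisfies
$Z(\cC')\le2^\lambda Z(\phi,(\bx,\by),G[W])$.
Also $\ell(\phi,(\bx,\by))=\ell(\psi,\bx)+\lambda$, and the total weight is still $N$. Therefore
\[
\rho(\phi,(\bx,\by),G[W])\ge2^\Gamma Z(\cC')\to\infty.
\]
But $G[W]$ has fewer than $r$ parts, and its order is eventually smaller than every weight of the new frame. This contradicts the induction hypothesis, and proves Proposition~\ref{pr:main} and Theorem~\ref{th:order}.\hfill$\square$

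\subsection{Proof of Corollary~\ref{cor}}

Given two pairs as in the statement, split the vertex $r$ into two vertices of equal weight with an empty list between them, one following $\phi$ and the other $\phi'$. The result is $L$-feasible, so $L>0$. Conversely, if $L>0$, then some $L$-feasible pair has two vertices in one part. By Lemma~\ref{lm:L}, two transversals differing only in these vertices give two pairs as in the statement. So the equivalence follows from Theorem~\ref{th:order}.

Suppose that $k_1\ge\dots\ge k_s$ and that $\bk$ has the extension property. Pikhurko and Staden~\cite[Lemma~1.3]{PSstab} showed that the vertices of any optimal pair with positive weights then split into classes as follows. Lists inside a class are subsets of $\{1\}$, while lists between two classes are non-empty and depend only on the classes. If the pattern is partite, two vertices of one part must therefore lie in one class and be twins. Hence $L=0$.

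Finally, $(k_1,k_2)$ has the extension property and $Q=1-1/(k_2-1)$, by~\cite[Lemma~1.8]{PSstab}. In this case $t_{k_2-1}(n)=Qn^2/2+O(1)$.\hfill$\square$

\subsection{Proof of Theorem~\ref{th:partite}}

Colouring each edge from its list in a pattern of $\Phi_1(r;\bk)$ gives $F(G;\bk)\ge\Pi$. The upper bound is Lemma~\ref{lm:count}, with $J=K_r$ and $\cV$ the set of its valid colourings.

For the last assertion, let $\phi$ attain $\Pi$ and put $\bx:=(n_1,\dots,n_r)$. The upper bound gives $D(\phi,\bx)\le\eta n^2/2+O(n)$. Lemma~\ref{lm:D}(iii) yields $0\le\by\le\bx$ of deficit zero with $|\bx-\by|=O(n\sqrt{\eta+1/n})$. If $C$ is large, then $\by\ne0$. The vector $\ba:=\by/|\by|$ makes $(\phi,\ba)$ optimal, and $\|\ba-\bx/n\|_1\le2|\bx-\by|/n$.\hfill$\square$

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{th:order} reduces the order of magnitude of $F(n;\bk)$ to the set of optimal pairs, for every $\bk$. It does not help to find these pairs, and $Q(\bk)$ remains unknown for most sequences.

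We have not been able to decide whether $L(\bk)$ is ever positive. An example would need an optimal pair in which some colour graph $\phi^{-1}(c)$ is not $(k_c-1)$-partite. Indeed, take an $L$-feasible pair in which each $\phi^{-1}(c)$ has a partition into at most $k_c-1$ independent sets. By optimality, the list between two vertices in different parts consists of exactly those colours whose partitions separate them. Two vertices $a,a'$ in one part would have distinct lists of equal size to some $b$, by Lemma~\ref{lm:L}. So at least two of the partitions would separate $a$ from $a'$, and putting these two colours on $aa'$ would increase $q$.

\end{document}
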